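\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp exponents for influential coalitions, via isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalition controls $\alpha n$ of the $n$ inputs of a Boolean function, where $0<\alpha<1/2$. The other inputs are uniformly random, and the coalition, having seen them, tries to make the function equal to $1$. How rare can the value $1$ be, if some coalition is to be guaranteed success with high probability? Bourgain, Kahn and Kalai showed that density $n^{-C}$ suffices when $\alpha$ is close enough to $1/2$, and that density $\exp(-n^{1-c})$ does not. They left open the gap between these bounds.

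We show that for every fixed $\alpha$, the critical density is $\exp(-n^{\gamma+o(1)})$, where $\gamma=\log_2\frac{1}{1-\alpha}$. More generally, for functions of density at least $2^{-k}$ with $1\le k=o(n)$, the success probability that can be guaranteed is $\exp(-n(k/n)^{1/(1-\gamma)+o(1)})$. The case $k=1$ determines the optimal exponent in the Kahn-Kalai-Linial theorem for coalitions of linear size.

The proof compares the measures of a monotone family at two different biases, following Ellis, Keller and Lifshitz. Its main step is a version of their comparison which holds inside a family of exponentially small measure.
\end{abstract}

\section{Introduction}

\subsection{Background}

Write $[n]=\{1,\ldots,n\}$, and identify a Boolean function on $n$ variables with the family $\F\subset\p([n])$ on which it equals $1$. The \emph{density} of $\F$ is $|\F|/2^n$, and its \emph{trace} on $W\subset[n]$ is $\F|_W:=\{A\cap W: A\in\F\}$. For a \emph{coalition} $S\subset[n]$, let
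\[
J_S(\F):=\frac{\big|\F|_{[n]\setminus S}\big|}{2^{n-|S|}}.
\]
This is the probability that a uniformly random assignment to the variables outside $S$ can be completed to a member of $\F$.

The influence of coalitions was introduced by Ben-Or and Linial~\cite{BL} in their work on collective coin flipping. The problem of finding a large trace is older. The Sauer-Shelah lemma~\cite{Sauer,Shelah} implies that for each $\alpha\in(1/2,1)$ there is $c>0$ such that, for large $n$, every family of density at least $2^{-cn}$ has a coalition $S$ with $|S|\le\alpha n$ and $J_S(\F)=1$. For $\alpha<1/2$ the lemma gives nothing, and the basic result is the following consequence of the Kahn-Kalai-Linial (KKL) theorem~\cite{KKL}.

\begin{theorem}[Kahn-Kalai-Linial, 1988]\label{thm:kkl}
There is an absolute constant $c>0$ such that for each $\alpha\in(0,1/2)$ and all large $n$, every $\F\subset\p([n])$ of density at least $n^{-c\alpha}$ has a coalition $S$ with $|S|\le\alpha n$ and $J_S(\F)\ge1-n^{-c\alpha}$.
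\end{theorem}

Conjectures from the late 1980s, due to Chor and others, predicted that the polynomial bounds here could be replaced by exponential ones. One conjecture concerned the failure probability for balanced functions, and another concerned the density needed for some coalition of size $(1/2-\Omega(1))n$ to succeed. Bourgain, Kahn and Kalai~\cite{BKK} (see also~\cite{KK}) disproved both, and also extended the range of Theorem~\ref{thm:kkl}.

\begin{theorem}[Bourgain-Kahn-Kalai, 2014]\label{thm:bkk}
The following hold for all large $n$.
\begin{enumerate}
\item For each $C>0$ there is $\alpha<1/2$ such that every family of density at least $n^{-C}$ has a coalition $S$ with $|S|\le\alpha n$ and $J_S(\F)\ge0.9$.
\item For each $\alpha<1/2$ there are $c>0$ and a family of density at least $\exp(-n^{1-c})$ with $J_S(\F)\le\exp(-n^c)$ whenever $|S|\le\alpha n$.
\item For each $\alpha<1/2$ there are $C>0$ and a family of density $1/2$ with $J_S(\F)\le1-n^{-C}$ whenever $|S|\le\alpha n$.
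\end{enumerate}
\end{theorem}

The first two parts place the critical density somewhere between polynomially small and stretched-exponentially small. Bourgain, Kahn and Kalai raised the problem of narrowing this gap. In particular, they asked whether there might be families of density $n^{-C}$, for a fixed $C$, in which no coalition of size $0.1n$ succeeds with probability $0.9$. To our knowledge, Theorems~\ref{thm:kkl} and~\ref{thm:bkk} have remained the best results on this problem.

\subsection{Our results}

We close the gap, and find the correct exponent for every $\alpha\in(0,1/2)$. Define
\[
\gamma_\alpha:=\log_2\frac1{1-\alpha}\in(0,1),\qquad
\theta_\alpha:=\frac1{1-\gamma_\alpha}=\frac{1}{\log_2(2-2\alpha)}>1.
\]

\begin{theorem}\label{thm:main}
For any $\alpha\in(0,1/2)$ and $\eta>0$, there is $\kappa_0=\kappa_0(\alpha,\eta)>0$ such that both of the following statements hold whenever $1\le k\le\kappa_0n$.
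\begin{enumerate}
\item[(a)] Every $\F\subset\p([n])$ with $|\F|\ge2^{n-k}$ has a coalition $S$ with $|S|\le\alpha n$ and
\[
J_S(\F)\ge\exp\left(-n(k/n)^{\theta_\alpha-\eta}\right).
\]
\item[(b)] There is $\F\subset\p([n])$ with $|\F|\ge2^{n-k}$ such that every coalition $S$ with $|S|\le\alpha n$ satisfies
\[
J_S(\F)\le\exp\left(-n(k/n)^{\theta_\alpha+\eta}\right).
\]
\end{enumerate}
\end{theorem}

The main content is part (a). Part (b) uses a random conjunction of clauses, as in~\cite{BKK,KK}, with the parameters tuned to match (a).

The quantity $n(k/n)^{\theta_\alpha}$ equals $1$ when $k=n^{\gamma_\alpha}$, and this identifies the critical density.

\begin{corollary}\label{cor:threshold}
Let $\alpha\in(0,1/2)$, let $0<\eta<\min\{\gamma_\alpha,1-\gamma_\alpha\}$, and let $n$ be sufficiently large. Every $\F\subset\p([n])$ of density at least $2^{-n^{\gamma_\alpha-\eta}}$ has a coalition $S$ with $|S|\le\alpha n$ and $J_S(\F)\ge1-n^{-\eta}$. On the other hand, some family of density at least $2^{-n^{\gamma_\alpha+\eta}}$ has $J_S(\F)\le\exp(-n^{\eta})$ whenever $|S|\le\alpha n$.
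\end{corollary}

Since $\gamma_{0.1}=0.152\ldots$, the question above has a negative answer: coalitions of size $0.1n$ suffice even at density $2^{-n^{0.15}}$. Letting $\alpha$ tend to $0$ slowly, we also see that every family of density $\exp(-n^{o(1)})$ has a coalition of size $o(n)$ with $J_S(\F)=1-o(1)$.

For balanced functions, we obtain the bound which takes the place of Chor's conjecture.

\begin{corollary}\label{cor:balanced}
For fixed $\alpha\in(0,1/2)$,
\[
\max_{|\F|=2^{n-1}}\ \min_{|S|\le\alpha n}\big(1-J_S(\F)\big)=n^{1-\theta_\alpha+o(1)}.
\]
\end{corollary}

\subsection{Our methods}

Ellis, Keller and Lifshitz~\cite{EKL} obtained stability versions of Erd\H{o}s-Ko-Rado type theorems by passing to a monotone family, and transferring information about its measure from one bias to another. The transfer rests on the following consequence of Russo's lemma and the biased edge-isoperimetric inequality (see \cite[Section 2]{EKL} and \cite[Theorem 2.38]{Grimmett}). If $\U$ is increasing, $0<p<q<1$, and $\mu_p$ denotes the $p$-biased product measure, then
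\begin{equation}\label{eq:ekl}
\mu_p(\U)\le\mu_q(\U)^{\log_qp}.
\end{equation}
Their sharp exponents come from applying~\eqref{eq:ekl} to suitable pieces of the family. We use the same strategy, and $\theta_\alpha$ is the exponent in~\eqref{eq:ekl} for $p=1/2$ and $q=1/(2-2\alpha)$.

\subsubsection*{Our result in the biased setting}

A standard compression lets us assume that the family is decreasing. We show that deleting a few coordinates and lowering the bias makes such a family much larger.

\begin{theorem}\label{thm:biased}
Let $0<p<q<1$ and $1<\theta<\log_qp$. There is $C=C(p,q,\theta)$ such that for every nonempty decreasing family $\D\subset\p([n])$ and every $\epsilon>0$, some $W\subset[n]$ satisfies
\[
n-|W|\le\frac1\epsilon\ln\frac1{\mu_q(\D)}
\qquad\text{and}\qquad
\mu_p(\D|_W)\ge\exp(-C\epsilon^\theta n).
\]
\end{theorem}

Here $\mu_p(\D|_W)$ is computed in the cube $\p(W)$. The theorem fails for $\theta>\log_qp$. Indeed, split $[n]$ into blocks of size $w$, let $\D$ consist of the sets containing no block, and take $\epsilon=-2\ln(1-q^w)$. Then $W$ must contain at least half of the blocks, so $\mu_p(\D|_W)\le\exp(-p^wn/(2w))$. As $w\to\infty$, we have $p^w/(2w)=\epsilon^{\log_qp+o(1)}$.

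\subsubsection*{Our proof-techniques in the biased setting}

Say that $i$ is \emph{blocked} at $X\in\D$ if $X\cup\{i\}\notin\D$. Deleting a coordinate which is often blocked increases the measure of $\D$. So we may hope to reach a situation where each coordinate is blocked with probability $O(\epsilon)$ at bias $q$. Within $\D$, being blocked is an increasing event, and~\eqref{eq:ekl} suggests that its probability at bias $p$ is about $\epsilon^{\log_qp}$ at most.

The obstacle is that these probabilities are conditional on $\D$, which may be exponentially small, and~\eqref{eq:ekl} does not survive such conditioning. We therefore write~\eqref{eq:ekl} as an inequality between two norms, and replace the indicator of $\D$ by the function supported on $\D$ which comes closest to equality. Restricting this function to an event cannot bring it any closer. This observation is exactly the conditional form of~\eqref{eq:ekl} that we need, and it loses nothing in terms of $\mu_q(\D)$.

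Several of the ingredients have precedents. Applying a hypercontractive inequality to one rare event per coordinate is the idea of~\cite{KKL}. Passing to an object which optimizes a ratio is familiar from Petridis' proof of Pl\"unnecke's inequality~\cite{Petridis}, and charging a fixed price per coordinate is familiar from spreadness arguments such as~\cite{ALWZ}. Our last step is a sequential coupling in the style of Marton~\cite{Marton}.

\subsubsection*{Passing to the uniform measure}

A uniformly random subset of $[n]$ can be generated by choosing a $\beta$-random set $V$, and then a $\frac1{2\beta}$-random subset of $V$. Hence, for $\beta$ slightly above $1-\alpha$, there is a set $V$ of about $\beta n$ coordinates on which the family is not too small at the bias $q=\frac1{2\beta}>\frac12$. Theorem~\ref{thm:biased} then brings the bias back to $1/2$.

\subsection*{Organization of the paper}

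Section~\ref{sec:tools} contains notation and the one-coordinate inequalities. We prove Theorem~\ref{thm:biased} in Section~\ref{sec:biased}, and Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:uniform}. Sections~\ref{sec:comparison} and~\ref{sec:problems} discuss earlier work and remaining questions.

\section{Definitions and tools}\label{sec:tools}

\subsection{Definitions and notation}

For a finite set $W$, the measure $\mu_p$ on $\p(W)$ is given by $\mu_p(X)=p^{|X|}(1-p)^{|W|-|X|}$. The ground set will be clear from the context. We write $\E_p$ for expectation under $\mu_p$, and $\|f\|_{r,p}:=(\E_p|f|^r)^{1/r}$. A family $\D$ is \emph{decreasing} if it is closed under taking subsets, in which case $\D|_W=\D\cap\p(W)$.

For $0<p<q<1$, put $\rho:=(q-p)/(1-p)$. The \emph{one-sided noise operator} $T=T_{p,q}$ is defined by
\[
Tf(X):=\E_{Z\sim\mu_\rho}f(X\cup Z).
\]
(See~\cite{Lifshitz} for its use in sharp threshold theorems.) If $X\sim\mu_p$ and $Z\sim\mu_\rho$ are independent, then $X\cup Z\sim\mu_q$, so $\E_pTf=\E_qf$. For a single coordinate we identify the cube with $\{0,1\}$, and then $Tf(0)=(1-\rho)f(0)+\rho f(1)$ and $Tf(1)=f(1)$.

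The relative entropy of two probability measures is $D(\nu\|\mu):=\sum_x\nu(x)\ln(\nu(x)/\mu(x))$. For Bernoulli measures with means $a$ and $p$, we denote it by $d(a\|p)$. We use the chain rule, the convexity of $a\mapsto d(a\|p)$, and Pinsker's inequality $d(a\|p)\ge2(a-p)^2$. By Jensen's inequality,
\begin{equation}\label{eq:support}
D(\nu\|\mu)\ge\ln(1/\mu(\F))\qquad\text{whenever $\nu$ is supported on $\F$.}
\end{equation}

\subsection{Background and tools}

\subsubsection*{Compression and correlation}

We use two classical results. The first is due to Alon~\cite{Alon} and Frankl~\cite{Frankl}, and the second to Harris~\cite{Harris}.

\begin{lemma}[Alon, Frankl]\label{lem:compress}
For every $\F\subset\p([n])$ there is a decreasing $\D\subset\p([n])$ such that $|\D|=|\F|$ and $\big|\D|_W\big|\le\big|\F|_W\big|$ for all $W\subset[n]$.
\end{lemma}

\begin{lemma}[Harris]\label{lem:harris}
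If $\D_1,\ldots,\D_m$ are decreasing, then $\mu_p(\bigcap_j\D_j)\ge\prod_j\mu_p(\D_j)$.
\end{lemma}

\subsubsection*{Comparing two biases on one coordinate}

The next lemma is an entropy form of~\eqref{eq:ekl}. It is an equality at $a=1$, just as~\eqref{eq:ekl} is an equality for the family of all supersets of a fixed set.

\begin{lemma}\label{lem:entropy}
Let $0<p<q<1$ and $\rho=(q-p)/(1-p)$. For all $a\in[0,1]$,
\[
(\log_qp)\cdot d\big(\rho+(1-\rho)a\,\|\,q\big)\le d(a\|p).
\]
\end{lemma}

\begin{proof}
Write $a=1-t(1-p)$ with $0\le t\le1/(1-p)$. Then $\rho+(1-\rho)a=1-t(1-q)$. Let
\[
\phi_p(t):=\frac{d(1-t(1-p)\,\|\,p)}{\ln(1/p)},
\]
and define $\phi_q$ in the same way. We must show that $\psi:=\phi_p-\phi_q$ is nonnegative. We have $\psi(0)=\psi(1)=\psi'(1)=0$, so two applications of Rolle's theorem give $t_0\in(0,1)$ with $\psi''(t_0)=0$. Moreover,
\[
\phi_p''(t)=\frac{1-p}{\ln(1/p)}\cdot\frac1{t(1-t(1-p))}>0.
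\]
Thus $\phi_p''/\phi_q''$ is a positive multiple of $(1-t(1-q))/(1-t(1-p))$, which is strictly increasing in $t$. It follows that $\psi$ is concave on $[0,t_0]$ and convex on $[t_0,1/(1-p)]$. On the second interval, $\psi\ge0$ because $\psi(1)=\psi'(1)=0$. On the first, $\psi\ge0$ because it is nonnegative at both endpoints.
\end{proof}

Ahlswede and G\'acs~\cite{AG} showed that entropy contraction of this kind governs hypercontractivity at large exponents. We prove the case that we need directly.

\begin{lemma}\label{lem:twopoint}
Let $0<p<q<1$ and $1<\theta'<\log_qp$. There is $r>\theta'$ such that every $f:\{0,1\}\to[0,\infty)$ satisfies
\[
\|T_{p,q}f\|_{r,p}\le\|f\|_{r/\theta',q}.
\]
\end{lemma}

\begin{proof}
Choose $\xi>0$ with $(1+\xi)^2\theta'\le\log_qp$. We first claim that for some $C_0=C_0(q,\xi)$,
\begin{equation}\label{eq:triangle}
d(b\|q)\le(1+\xi)^2d(v\|q)+C_0(b-v)^2\qquad\text{for all }b,v\in[0,1].
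\end{equation}
The function $h(b)=d(b\|q)/(b-q)^2$ extends to a positive continuous function on $[0,1]$. Hence there is $\xi'>0$ such that $h(b)\le(1+\xi)h(v)$ whenever $|b-v|\le\xi'$. For such $b$ and $v$, we multiply this by the inequality
\[
(b-q)^2\le(1+\xi)(v-q)^2+(1+1/\xi)(b-v)^2
\]
and obtain~\eqref{eq:triangle}, as $h$ is bounded. When $|b-v|>\xi'$, the inequality~\eqref{eq:triangle} holds for large $C_0$ because $d(\cdot\|q)$ is bounded.

Fix $r>\theta'\max\{1,C_0/2\}$, and write $T=T_{p,q}$. By continuity we may assume that $f>0$. Define random bits $x\le y$ as follows. The law of $x$ has density $(Tf)^r/\|Tf\|_{r,p}^r$ with respect to $\mu_p$. If $x=1$ then $y=1$, and if $x=0$ then $y=1$ with probability $\rho':=\rho f(1)/Tf(0)$. Put
\[
a:=\Pr[x=1],\qquad b:=\Pr[y=1],\qquad v:=\rho+(1-\rho)a,
\]
so that $b-v=(1-a)(\rho'-\rho)$. The definitions and Pinsker's inequality give
\begin{align*}
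d(a\|p)&=r\,\E\ln Tf(x)-r\ln\|Tf\|_{r,p},\\
\Delta:=\E\ln\frac{f(y)}{Tf(x)}&=(1-a)\,d(\rho'\|\rho)\ge2(b-v)^2.
\end{align*}
By~\eqref{eq:triangle}, Lemma~\ref{lem:entropy} and the choice of $r$,
\[
\theta'd(b\|q)\le d(a\|p)+r\Delta=r\,\E\ln f(y)-r\ln\|Tf\|_{r,p}.
\]
Let $\nu$ be the law of $y$. Rearranging and applying Jensen's inequality, we get
\[
r\ln\|Tf\|_{r,p}\le\theta'\,\E\ln\frac{f(y)^{r/\theta'}\mu_q(y)}{\nu(y)}\le\theta'\ln\E_qf^{r/\theta'}=r\ln\|f\|_{r/\theta',q}.\qedhere
\]
\end{proof}

\section{The main biased theorem}\label{sec:biased}

In this section we prove Theorem~\ref{thm:biased}. The proof has three components. In Section~\ref{sec:extremal} we choose the set $W$, together with a function $f$ on $\p(W)$ which rarely drops much when an element is added. In Section~\ref{sec:bootstrap} we bootstrap `rarely' from $\epsilon$ to $\epsilon^\theta$ by lowering the bias. In Section~\ref{sec:coupling} we turn this into a lower bound on the measure.

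We first fix the parameters, all of which depend only on $p$, $q$ and $\theta$. Choose $p_1\in(p,q)$ and $\theta'$ with $\theta<\theta'<\log_qp_1$. Throughout this section, $T$ denotes $T_{p_1,q}$ and $\rho=(q-p_1)/(1-p_1)$. Let $r$ be given by Lemma~\ref{lem:twopoint} for $p_1$, $q$ and $\theta'$, and set
\[
s:=r/\theta,\qquad s':=r/\theta',\qquad\text{so that}\qquad1<s'<s.
\]
Finally, define $\zeta\in(0,1)$ by
\begin{equation}\label{eq:zeta}
(1-\zeta)^{2r}=p/p_1.
\end{equation}

\subsection{An extremal function}\label{sec:extremal}

For $W\subset[n]$ and a function $f:\p(W)\to[0,\infty)$ which is not identically zero, let
\[
R(f):=\frac{\|Tf\|_{r,p_1}}{\|f\|_{s,q}}.
\]
For $i\in W$, define $M_if:\p(W\setminus\{i\})\to[0,\infty)$ by
\[
M_if(Y):=\Big((1-q)f(Y)^{s'}+qf(Y\cup\{i\})^{s'}\Big)^{1/s'}.
\]

\begin{lemma}\label{lem:delete}
We have $\|Tf\|_{r,p_1}\le\|TM_if\|_{r,p_1}$ and $\|M_if\|_{s,q}\le\|f\|_{s,q}$. Consequently, $R(f)\le1$.
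\end{lemma}

\begin{proof}
Fix $X\subset W\setminus\{i\}$, and let $Z$ be a $\mu_\rho$-random subset of $W\setminus\{i\}$. Define $h:\{0,1\}\to[0,\infty)$ by
\[
h(0):=\E f(X\cup Z),\qquad h(1):=\E f(X\cup Z\cup\{i\}).
\]
Then $Tf(X)=Th(0)$ and $Tf(X\cup\{i\})=Th(1)$. By Lemma~\ref{lem:twopoint} and the convexity of the norm $\|\cdot\|_{s',q}$,
\[
\Big((1-p_1)\,Tf(X)^r+p_1\,Tf(X\cup\{i\})^r\Big)^{1/r}\le\|h\|_{s',q}\le\E\,M_if(X\cup Z)=TM_if(X).
\]
Taking $r$th powers and averaging over $X\sim\mu_{p_1}$ proves the first inequality. The second follows from the power mean inequality, since $s'<s$. Together they give $R(f)\le R(M_if)$. Removing all the coordinates in turn, we reach a positive function on the one-point cube $\p(\emptyset)$, for which $R=1$.
\end{proof}

\begin{remark}
If $\U$ is increasing then $T1_\U\ge1_\U$, so the bound $R(1_\U)\le1$ gives $\mu_{p_1}(\U)\le\mu_q(\U)^\theta$. Thus the inequality $R\le1$ is a functional form of~\eqref{eq:ekl}.
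\end{remark}

Now let $\D$ and $\epsilon$ be as in Theorem~\ref{thm:biased}. Call a pair $(W,f)$ \emph{admissible} if $W\subset[n]$, and $f:\p(W)\to[0,\infty)$ vanishes outside $\D$ but is not identically zero. Among the admissible pairs, choose one which maximizes
\begin{equation}\label{eq:potential}
e^{-\epsilon(n-|W|)}R(f).
\end{equation}
The maximum is attained: there are finitely many sets $W$, the ratio $R$ is invariant under scaling, and for each $W$ it is continuous on the compact set of admissible $f$ with $\|f\|_{s,q}=1$. For the rest of the section, $(W,f)$ denotes this pair, normalized so that $\|f\|_{s,q}=1$.

For $i\in W$, let
\[
\B_i:=\big\{Y\subset W:\ f(Y\cup\{i\})<(1-\zeta)f(Y\setminus\{i\})\big\}.
\]
Note that whether $Y\in\B_i$ does not depend on whether $i\in Y$.

\begin{proposition}\label{prop:rough}
We have $n-|W|\le\epsilon^{-1}\ln(1/\mu_q(\D))$. Moreover, there is $C_1=C_1(p,q,\theta)$ such that
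\[
\|f1_{\B_i}\|_{s,q}^s\le C_1\epsilon\qquad\text{for all }i\in W.
\]
\end{proposition}

\begin{proof}
The pair $([n],1_\D)$ is admissible. As $\|1_\D\|_{s,q}\le1$ and $r>1$, we have $R(1_\D)\ge\E_{p_1}T1_\D=\mu_q(\D)$. By maximality and Lemma~\ref{lem:delete},
\[
\mu_q(\D)\le e^{-\epsilon(n-|W|)}R(f)\le e^{-\epsilon(n-|W|)},
\]
which is the first assertion.

Let $i\in W$. Since $\D$ is decreasing, the pair $(W\setminus\{i\},M_if)$ is admissible, and so $R(M_if)\le e^\epsilon R(f)$. By Lemma~\ref{lem:delete},
\begin{equation}\label{eq:littleloss}
\|M_if\|_{s,q}=\frac{\|TM_if\|_{r,p_1}}{R(M_if)}\ge\frac{\|Tf\|_{r,p_1}}{e^\epsilon R(f)}=e^{-\epsilon}.
\end{equation}
For $Y\subset W\setminus\{i\}$, let $N(Y):=(1-q)f(Y)^s+qf(Y\cup\{i\})^s$. Then $\E_qN=1$, and $(M_if)^s\le N$ pointwise. Define $c$ by
\[
1-c=\max_{0\le z\le1-\zeta}\frac{(1-q+qz^{s'})^{s/s'}}{1-q+qz^s}.
\]
The power mean inequality is strict for $z\ne1$, so $c>0$. If $Y\in\B_i$, then $f(Y)>0$, and taking $z=f(Y\cup\{i\})/f(Y)$ gives $M_if(Y)^s\le(1-c)N(Y)$. Using~\eqref{eq:littleloss}, we conclude that
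\[
c\,\|f1_{\B_i}\|_{s,q}^s=c\,\E_q[N1_{\B_i}]\le\E_q\big[N-(M_if)^s\big]\le1-e^{-s\epsilon}\le s\epsilon.
\]
So we may take $C_1=s/c$.
\end{proof}

\subsection{A bootstrapping argument}\label{sec:bootstrap}

We now use the maximality of $(W,f)$ once more, this time keeping $W$ fixed. The result is the conditional form of~\eqref{eq:ekl} described in the introduction.

\begin{lemma}\label{lem:relative}
For every $\B\subset\p(W)$,
\[
\frac{\|T(f1_\B)\|_{r,p_1}^r}{\|Tf\|_{r,p_1}^r}\le\Big(\|f1_\B\|_{s,q}^s\Big)^\theta.
\]
\end{lemma}

\begin{proof}
We may assume that $f1_\B$ is not identically zero. Then $(W,f1_\B)$ is admissible, so $R(f1_\B)\le R(f)=\|Tf\|_{r,p_1}$. Raising this to the power $r=s\theta$ gives the assertion.
\end{proof}

Define
\[
G:=\frac{(Tf)^r}{\|Tf\|_{r,p_1}^r},\qquad H_i:=\frac{\big(T(f1_{\B_i})\big)^r}{\zeta^r\,\|Tf\|_{r,p_1}^r}\quad(i\in W).
\]

\begin{proposition}\label{prop:bootstrap}
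The function $G$ vanishes outside $\D$, and $\E_{p_1}G=1$. For every $i\in W$ we have $\E_{p_1}H_i\le\zeta^{-r}(C_1\epsilon)^\theta$, and
\begin{equation}\label{eq:local}
G(X\cup\{i\})\ge\frac p{p_1}\big(G(X)-H_i(X)\big)\qquad\text{for all }X\subset W.
\end{equation}
\end{proposition}

\begin{proof}
If $G(X)>0$, then $f$ is positive on some superset of $X$, and so $X\in\D$. The identity $\E_{p_1}G=1$ holds by definition. The bound on $\E_{p_1}H_i$ follows from Lemma~\ref{lem:relative} and Proposition~\ref{prop:rough}.

To prove~\eqref{eq:local}, observe that every $Y\subset W$ satisfies
\[
f(Y\cup\{i\})\ge(1-\zeta)\big(f(Y)-f(Y)1_{\B_i}(Y)\big).
\]
Indeed, this is trivial if $i\in Y$ or $Y\in\B_i$, and otherwise it is the statement that $Y\notin\B_i$. Substituting $Y=X\cup Z$ and averaging over $Z\sim\mu_\rho$, we obtain
\[
Tf(X\cup\{i\})\ge(1-\zeta)\big(Tf(X)-T(f1_{\B_i})(X)\big).
\]
If $T(f1_{\B_i})(X)\le\zeta\,Tf(X)$, it follows that $G(X\cup\{i\})\ge(1-\zeta)^{2r}G(X)$, which implies~\eqref{eq:local} by~\eqref{eq:zeta}. Otherwise $H_i(X)>G(X)$, and the right-hand side of~\eqref{eq:local} is negative.
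\end{proof}

\subsection{From local estimates to the measure}\label{sec:coupling}

\begin{lemma}\label{lem:coupling}
Let $G$ and $H_i$ $(i\in W)$ be nonnegative functions on $\p(W)$ which satisfy~\eqref{eq:local}. Suppose that $\E_{p_1}G=1$, and that $G$ vanishes outside the decreasing family $\D$. Then
\[
\ln\frac1{\mu_p(\D|_W)}\le\ln\frac1{1-p}\cdot\sum_{i\in W}\E_{p_1}H_i.
\]
\end{lemma}

\begin{proof}
For $A\subset W$, write $A_{<i}:=A\cap[i-1]$. Let $X$ be a random subset of $W$ whose law has density $G$ with respect to $\mu_{p_1}$. Then $X\in\D|_W$ with probability $1$. For $i\in W$ and a possible value $A$ of $X_{<i}$, let $I_A$ be the indicator of $\{Y\subset W:Y_{<i}=A\}$, and put
\[
a_i(A):=\Pr[i\in X\mid X_{<i}=A],\qquad e_i(A):=\frac{\E_{p_1}[H_iI_A]}{\E_{p_1}[GI_A]}.
\]
Since $I_A$ does not depend on coordinate $i$, the inequality~\eqref{eq:local} gives
\[
\Pr[i\in X,\ X_{<i}=A]=p_1\,\E_{Y\sim\mu_{p_1}}\big[G(Y\cup\{i\})I_A(Y)\big]\ge p\,\E_{p_1}[(G-H_i)I_A].
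\]
Also, $\Pr[X_{<i}=A]=\E_{p_1}[GI_A]$. Writing $a_i=a_i(X_{<i})$ and $e_i=e_i(X_{<i})$, we therefore have
\begin{equation}\label{eq:conditional}
a_i\ge p(1-e_i)\qquad\text{and}\qquad\E e_i\le\E_{p_1}H_i.
\end{equation}

Given $X$, form $X'\subset X$ by keeping each $i\in X$ independently with probability $\min\{1,p/a_i\}$. As $\D$ is decreasing, $X'\in\D|_W$. The set $X'_{<i}$ is determined by $X_{<i}$ and by random choices independent of $X$. Hence
\[
\Pr[i\in X'\mid X_{<i},X'_{<i}]=\min\{a_i,p\}=:a_i'.
\]
By convexity of $d(\cdot\|p)$ on $[0,p]$ and by~\eqref{eq:conditional},
\[
d(a_i'\|p)\le\Big(1-\frac{a_i'}p\Big)d(0\|p)\le e_i\ln\frac1{1-p}.
\]
Let $\nu$ be the law of $X'$. The chain rule and convexity yield
\[
D(\nu\|\mu_p)=\sum_{i\in W}\E\,d\big(\E[a_i'\mid X'_{<i}]\,\big\|\,p\big)\le\sum_{i\in W}\E\,d(a_i'\|p)\le\ln\frac1{1-p}\cdot\sum_{i\in W}\E_{p_1}H_i.
\]
The lemma now follows from~\eqref{eq:support}.
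\end{proof}

\subsection{Proof of Theorem~\ref{thm:biased}}

Take the pair $(W,f)$ which maximizes~\eqref{eq:potential}. Proposition~\ref{prop:rough} gives the required bound on $n-|W|$. Proposition~\ref{prop:bootstrap} and Lemma~\ref{lem:coupling} give $\mu_p(\D|_W)\ge\exp(-C\epsilon^\theta n)$, where $C=\zeta^{-r}C_1^\theta\ln\frac1{1-p}$ depends only on $p$, $q$ and $\theta$. \qed

\section{Coalitions under the uniform measure}\label{sec:uniform}

\subsection{Finding an influential coalition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Decreasing $\eta$ only strengthens the statement, so we may assume that $\theta:=\theta_\alpha-\eta/2>1$. By Lemma~\ref{lem:compress}, we may also assume that $\F=\D$ is decreasing. Choose $\delta\in(0,\alpha/2)$ so small that $\beta:=1-\alpha+2\delta$ satisfies $1/\log_2(2\beta)>\theta$. Put $q:=1/(2\beta)$. Then $1/2<q<1$ and $\log_q(1/2)>\theta$.

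Let $V\sim\mu_\beta$. A $q$-random subset of $V$ is a uniformly random subset of $[n]$, so
\[
\E\,\mu_q(\D|_V)=\mu_{1/2}(\D)\ge2^{-k}.
\]
Provided $\kappa_0\le\delta^2$, Hoeffding's inequality gives
\[
\Pr[|V|<(\beta-\delta)n]\le e^{-2\delta^2n}\le2^{-2k}.
\]
Since $k\ge1$, we can therefore fix a set $V$ with
\[
|V|\ge(1-\alpha+\delta)n\qquad\text{and}\qquad\mu_q(\D|_V)\ge2^{-k}-2^{-2k}\ge e^{-2k}.
\]
Apply Theorem~\ref{thm:biased} to the family $\D|_V$ on the ground set $V$, with $p=1/2$ and $\epsilon=2k/(\delta n)$. We obtain $W\subset V$ with $|V\setminus W|\le\delta n$ and
\[
\mu_{1/2}(\D|_W)\ge\exp\left(-C(2/\delta)^\theta\,n(k/n)^\theta\right).
\]
The coalition $S:=[n]\setminus W$ has size at most $\alpha n$, and $J_S(\D)=\mu_{1/2}(\D|_W)$. It remains to take $\kappa_0$ small enough that $C(2/\delta)^\theta\kappa_0^{\eta/2}\le1$.
\end{proof}

\subsection{A matching construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
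Choose $\delta>0$ so small that $b:=2(1-\alpha-2\delta)$ satisfies $b>1$ and $1/\log_2b\le\theta_\alpha+\eta/2$. Let
\[
w:=\lceil\log_b(4n/k)\rceil,\qquad m:=\lfloor k2^{w-1}\rfloor\ge k2^{w-2}.
\]
Since $w\le\log_b(4n)+1$ and $n\ge1/\kappa_0$, we have $w\le\delta n$ if $\kappa_0$ is small enough.

Choose $w$-element sets $E_1,\ldots,E_m\subset[n]$ independently and uniformly at random. A fixed set of size at least $(1-\alpha-\delta)n$ contains $E_j$ with probability at least $(1-\alpha-2\delta)^w=(b/2)^w$. The probability that it contains none of the $E_j$ is thus at most
\[
\exp\big(-m(b/2)^w\big)\le\exp(-kb^w/4)\le e^{-n}.
\]
By a union bound, we can fix $E_1,\ldots,E_m$ so that every set of size at least $(1-\alpha-\delta)n$ contains one of them.

Let $\F$ be the decreasing family of all sets containing no $E_j$. By Lemma~\ref{lem:harris} and the inequality $1-z\ge4^{-z}$ for $0\le z\le1/2$,
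\[
\mu_{1/2}(\F)\ge(1-2^{-w})^m\ge4^{-m2^{-w}}\ge2^{-k}.
\]
Now let $|S|\le\alpha n$, and take a maximal collection of pairwise disjoint sets $E_j$ contained in $[n]\setminus S$. It leaves fewer than $(1-\alpha-\delta)n$ points of $[n]\setminus S$ uncovered, so it has at least $\delta n/w$ members. Therefore
\[
J_S(\F)\le(1-2^{-w})^{\delta n/w}\le\exp(-\delta n2^{-w}/w).
\]
Finally, $2^{-w}\ge\frac12(k/(4n))^{\theta_\alpha+\eta/2}$ and $w=O_{\alpha,\eta}(\log(n/k))$. Hence $\delta2^{-w}/w\ge(k/n)^{\theta_\alpha+\eta}$ if $\kappa_0$ is small enough.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $k=n^{\gamma_\alpha\pm\eta}$ we have $1\le k=o(n)$ and $n(k/n)^{\theta_\alpha}=n^{\pm\eta\theta_\alpha}$. Apply Theorem~\ref{thm:main} with a sufficiently small $\eta'$ in place of $\eta$. As $\theta_\alpha>1$, part (a) with the smaller value of $k$ gives $J_S(\F)\ge\exp(-n^{-\eta})\ge1-n^{-\eta}$. Part (b) with the larger value gives $J_S(\F)\le\exp(-n^\eta)$.
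\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
Fix $\eta>0$, let $n$ be large, and take $k=1$ in Theorem~\ref{thm:main}. Part (a) gives the upper bound $n^{1-\theta_\alpha+\eta}$. Part (b) gives a family of size at least $2^{n-1}$ with $1-J_S(\F)\ge\frac12n^{1-\theta_\alpha-\eta}$ whenever $|S|\le\alpha n$. Any subfamily of size exactly $2^{n-1}$ has the same property.
\end{proof}

\section{A comparison with some prior results}\label{sec:comparison}

\subsection{Influential coalitions}

Theorem~\ref{thm:kkl} is proved by repeatedly adding an influential variable to the coalition. While the density is at most $1/2$, each step multiplies it by $1+\Omega(\log n/n)$, so a linear number of steps guarantees only a polynomial gain. In our notation, both Theorem~\ref{thm:kkl} and Theorem~\ref{thm:bkk}(1) require $k=O(\log n)$. Corollary~\ref{cor:threshold} allows $k$ to be a power of $n$, and the power is best possible. Since $\gamma_\alpha\to1$ and $\theta_\alpha\to\infty$ as $\alpha\to1/2$, it also follows that in Theorem~\ref{thm:bkk}, the constant $c$ in part (2) must tend to $0$, and the constant $C$ in part (3) must tend to infinity.

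\subsection{Traces}

In the language of traces, Theorem~\ref{thm:main} estimates the largest trace on $(1-\alpha)n$ points that every family of size $2^{n-k}$ must have. Problems of this type were studied by Bollob\'as and Radcliffe~\cite{BR}. Alon, Moshkovitz and Solomon~\cite{AMS} found the exponent for families of polynomial size. Our theorem concerns the other end of the range, where the family has size at least $2^{(1-\kappa_0)n}$.

\section{Problems for further research}\label{sec:problems}

\noindent\textbf{Lower-order terms.} Theorem~\ref{thm:main} determines the optimal value of $\ln(1/J_S(\F))$ only up to a factor $(n/k)^{o(1)}$. Is this value within a power of $\log(n/k)$ of $n(k/n)^{\theta_\alpha}$?

\medskip\noindent\textbf{Coalitions of size close to $n/2$.} We have kept $\alpha$ fixed, and our constants deteriorate as $\alpha\to1/2$. It remains to describe the transition from Theorem~\ref{thm:main} to the Sauer-Shelah lemma when $|S|=n/2-o(n)$.

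\medskip\noindent\textbf{Finding the coalition.} Our coalition comes from an optimization over all functions supported on a family. For a monotone family given by a membership oracle, how many queries are needed to find a coalition of comparable influence?

\end{document}
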